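# The first Hochschild cohomology of an arbitrary quantum nilpotent algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the derivations and the first Hochschild cohomology of every quantum nilpotent algebra over every field. This removes all four hypotheses of a theorem of Launois, Lopes and Oppong, and shows exactly when their formula holds. We also treat skew derivations twisted by any diagonal automorphism, and prove the analogous theorem for every Poisson nilpotent algebra.

## 1. Introduction

Let $K$ be a field. A *quantum nilpotent algebra* (QNA, or CGL extension) is an iterated Ore extension
$$R=K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]$$
with a rational action of a torus $\mathcal H$ by automorphisms, subject to the following conditions. Here $R_l$ is the subalgebra generated by $x_1,\dots,x_l$.

1. Each $x_l$ is an $\mathcal H$-eigenvector.
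2. Each $\delta_l$ is locally nilpotent on $R_{l-1}$.
3. For each $l$, some $h_l\in\mathcal H$ acts as $\sigma_l$ on $R_{l-1}$ and satisfies $h_l\cdot x_l=q_lx_l$, with $q_l$ not a root of unity.

Write $\sigma_l(x_j)=\lambda_{lj}x_j$ and $\delta_1=0$. Put $P=\{j:\delta_j=0\}$. The *rank* of $R$ is $n=|P|$.

Call a derivation or automorphism *diagonal* if all the $x_i$ are eigenvectors. For $j\in P$ there is a unique diagonal derivation $D_j$ with $D_j(x_j)=x_j$ and $D_j(x_i)=0$ for $i\in P\setminus\{j\}$ (Lemma 3.2).

Goodearl and Yakimov constructed elements $y_1,\dots,y_N\in R$ generating a quantum torus $T\supseteq R$ (see §3). Let $\Lambda\subseteq\mathbb Z^N$ be the lattice of exponents of the central monomials $y^m$ of $T$.

### Previous results

The best general result is due to Launois, Lopes and Oppong [LLO1, Theorem 5.8]. They prove
$$\operatorname{Der}R=\operatorname{Inn}R\oplus\bigoplus_{j\in P}Z(R)D_j\tag{1}$$
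under four hypotheses:

- $\operatorname{char}K=0$;
- all $\lambda_{lj}$ are powers of a single non-root of unity;
- no $x_i$ is central;
- $\Lambda$ has a basis of nonnegative vectors satisfying certain "pivot" conditions.

This covers $U_q^+(\mathfrak g)$ for simple $\mathfrak g$ of rank at least 2. It does not cover quantum matrices, and the general case is left open there.

Particular families were treated earlier, including quantum affine spaces [AC], where (1) can fail, and square quantum matrices [LL]. Jordan [J] determined the diagonally twisted skew derivations of quantum tori and quantum affine spaces. The Poisson analogue of (1) is obtained in [LLO2] for uniparameter Poisson nilpotent algebras under the hypothesis that Poisson-normal elements are Poisson-central.

### New results

**Definition.** An index $j$ is *detached* if

- $\delta_j=0$, and $\delta_l(x_j)=0$ for all $l>j$; and
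- in the PBW expansion of every $\delta_l(x_i)$, all exponents of $x_j$ are zero in $K$.

In characteristic 0, the second condition says that $x_j$ occurs in no $\delta_l(x_i)$.

**Theorem A.** *Let $R$ be any QNA over any field. For $j\in P$ put*
$$Z_j=\begin{cases}\{z\in Z(\operatorname{Fract}R): zx_j\in R\}&\text{if $j$ is detached},\\ Z(R)&\text{otherwise.}\end{cases}$$
*Then*
$$\operatorname{Der}R=\operatorname{Inn}R\oplus\bigoplus_{j\in P}Z_jD_j,\qquad \mathrm{HH}^1(R)\cong\bigoplus_{j\in P}Z_j .$$
*The centre $Z(R)$ has basis $\{y^m:m\in\Lambda,\ m\ge0\}$. For detached $j$, the space $Z_j$ has basis $\{y^m:m\in\Lambda,\ m+e_j\ge0\}$.*

*Consequently, (1) fails if and only if there are a detached $j$ and an $m\in\Lambda$ with $m_j=-1$ and $m_i\geq0$ for all $i\ne j$. If no index is detached, $\mathrm{HH}^1(R)$ is free of rank $n$ over $Z(R)$.*

For an automorphism $\sigma$, a *$\sigma$-derivation* is a linear map with $D(ab)=D(a)b+\sigma(a)D(b)$. The inner ones are $\operatorname{ad}^\sigma_t(a)=ta-\sigma(a)t$ with $t\in R$, and the quotient space is $\mathrm{HH}^1(R,{}_\sigma R)$.

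**Theorem B.** *Let $\sigma$ be a diagonal automorphism of a QNA $R$, and put*
$$Z^\sigma=\{z\in\operatorname{Fract}R: za=\sigma(a)z\text{ for all }a\in R\}.$$
*Let $Z_j^\sigma=Z^\sigma\cap Rx_j^{-1}$ if $j$ is detached, and $Z_j^\sigma=Z^\sigma\cap R$ otherwise. For each of the $n$ homogeneous prime elements $y_j$ $(j\in\mathrm{fr})$ of $R$, let $W_j^\sigma$ be the sum of the $\sigma$-eigenspaces with eigenvalue $\neq1$ in*
$$\{t\in y_j^{-1}R/R:\ ta=\sigma(a)t\text{ for all }a\in R\}.$$
*Then*
$$\mathrm{HH}^1(R,{}_\sigma R)\cong\bigoplus_{j\in P}Z_j^\sigma D_j\ \oplus\ \bigoplus_{j\in\mathrm{fr}}W_j^\sigma .$$

**Theorem C.** *In characteristic 0, Theorem A holds for every Poisson nilpotent algebra. Derivations, inner derivations and centres are replaced by Poisson derivations, Hamiltonian derivations and Poisson centres.*

In §6 we deduce an explicit basis of $\mathrm{HH}^1$ for all quantum Schubert cell algebras. We also compute $\mathrm{HH}^1$ for quantum upper cluster algebras and for central quotients of localized QNAs. Results in these last two directions are announced, without proof, in [LLO1].

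### Method and credit

As in [LL, LLO1], we extend derivations to $T$ and use the decomposition of Osborn and Passman [OP]. From [LLO1] we also take the description of $R$ as an intersection of localizations.

The new ingredient is a monomial attached to each non-normal $y_k$. It commutes with all the other $y_j$ and controls the poles along $y_k$, so that no assumption on the centre is needed. Its exponent plays the role of a column of an exchange matrix. Exchange matrices were constructed for symmetric QNAs, under further conditions, in [GY2]; see [GY5, MM] for the Poisson case. We construct these vectors directly for every QNA.

In characteristic 0, the detached generators are essentially those removed in [GY3] to define the core of a symmetric QNA.

## 2. A theorem on subalgebras of quantum tori

Let $L=\mathbb Z^N$, with basis $e_1,\dots,e_N$. Let $T$ be a quantum torus with basis $y^a=y_1^{a_1}\cdots y_N^{a_N}$ $(a\in L)$ and relations
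$$y^ay^b=\Omega(a,b)\,y^by^a,$$
where $\Omega$ is a bicharacter with $\Omega(a,a)=1$. The algebra $T$ is graded by $L$, and hence by every quotient of $L$. Put $T_i^+=\operatorname{span}\{y^a:a_i\ge0\}$.

Let $R\subseteq T$ be a subalgebra containing $y_1,\dots,y_N$. Let $B_i$ be the subalgebra generated by $R$ and the $y_j^{-1}$ with $j\ne i$. Thus $B_i\supseteq T_i^+$.

**Definition 2.1.** The algebra $R$ is *admissible* if there are a partition $[1,N]=\mathrm{ex}\sqcup\mathrm{fr}\sqcup\mathrm{inv}$ and vectors $b^k\in L$ $(k\in\mathrm{ex})$ such that:

- **(A1)** $R=\bigcap_iB_i$.
- **(A2)** $B_j=T_j^+$ for $j\in\mathrm{fr}$, and $B_j=T$ for $j\in\mathrm{inv}$.
- **(A3)** For $k\in\mathrm{ex}$ and $a\in L$ we have $\Omega(b^k,a)=\xi_k^{a_k}$, where $\xi_k$ is not a root of unity.
- **(A4)** For $k\in\mathrm{ex}$, the subalgebra $B_k$ is $L/\mathbb Zb^k$-graded, does not contain $y_k^{-1}$, and contains $v_k=y_k^{-1}(y^{b^k}-\kappa_k)$ for some $\kappa_k\in K^*$.

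Assume that $R$ is admissible. Taking $a=b^k$ in (A3) gives $b^k_k=0$. Hence $y^{b^k}$ is a unit of $B_k$, and $B_k$ is graded by $y_k$-degree.

By (A1), $R$ is graded by
$$Q=L\Big/\sum_{k\in\mathrm{ex}}\mathbb Zb^k .$$
For $j\in\mathrm{fr}$, the character $\Omega(e_j,\cdot)$ factors through $Q$, so $y_j$ is normal in $R$.

An additive map $\varphi:L\to K$ defines a derivation $\theta_\varphi(y^a)=\varphi(a)y^a$ of $T$. We identify $\operatorname{Hom}(Q,K)$ with the space of those $\varphi$ that kill all the $b^k$. Let $e_j^*(a)$ be the image of $a_j$ in $K$, and put
$$J=\{j\in\mathrm{fr}: e_j^*\in\operatorname{Hom}(Q,K)\}.$$

Fix a character $\chi:Q\to K^*$. The automorphism $\sigma=\sigma_\chi$ of $T$ given by $\sigma(y^a)=\chi(a)y^a$ preserves $R$ and all the $B_i$. Put
$$\Lambda_\chi=\{m\in L:\Omega(m,\cdot)=\chi\}.$$
Evaluating at $b^k$ and at $m$ gives
$$m_k=0\ \ (k\in\mathrm{ex})\quad\text{and}\quad\chi(m)=1,\qquad\text{for all }m\in\Lambda_\chi.\tag{2}$$

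Let $C_\sigma$ be the span of the following $\sigma$-derivations of $T$, where $m\in\Lambda_\chi$:

- $y^m\theta_\varphi$, with $\varphi\in\operatorname{Hom}(Q,K)$ and $m_i\ge0$ for all $i\in\mathrm{fr}$;
- $y^m\theta_{e_j^*}$, with $j\in J$, $m_j=-1$, and $m_i\ge0$ for all $i\in\mathrm{fr}\setminus\{j\}$.

For $j\in\mathrm{fr}$, define $W_j^\sigma$ as in Theorem B.

**Theorem 2.2.** *If $R$ is admissible, then the elements of $C_\sigma$ preserve $R$, and*
$$C_\sigma\oplus\bigoplus_{j\in\mathrm{fr}}W_j^\sigma\longrightarrow\mathrm{HH}^1(R,{}_\sigma R),\qquad\big(\theta,(t_j+R)_j\big)\longmapsto\Big[\theta+\sum_j\operatorname{ad}^\sigma_{t_j}\Big]$$
*is an isomorphism. In particular, $\operatorname{Der}R=\operatorname{Inn}R\oplus C_{\mathrm{id}}$.*

*Proof.* **Step 1: decomposition on the torus** (cf. [OP, J]). Let $D$ be a $\sigma$-derivation of $R$. It extends uniquely to the Ore localization $T$. Since $D(y_j^{-1})=-\sigma(y_j)^{-1}D(y_j)y_j^{-1}$, the extension preserves every $B_i$.

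Write $D=\sum_mD^{(m)}$, where $D^{(m)}(y^a)=f_m(a)y^my^a$ with $f_m(a)\in K$. The Leibniz rule reads
$$f_m(a+b)=f_m(a)+\rho_m(a)f_m(b),\qquad\text{where }\rho_m(a)=\chi(a)\Omega(a,m).$$
So each $D^{(m)}$ is a $\sigma$-derivation. Only finitely many are nonzero, since $f_m$ is determined by its values on the $e_i$.

The character $\rho_m$ is trivial exactly when $m\in\Lambda_\chi$. In that case $f_m$ is additive and $D^{(m)}=y^m\theta_{f_m}$.

If $m\notin\Lambda_\chi$, exchanging $a$ and $b$ gives
$$f_m(a)(1-\rho_m(b))=f_m(b)(1-\rho_m(a)).$$
Thus $f_m=c_m(1-\rho_m)$ for a scalar $c_m$, that is, $D^{(m)}=\operatorname{ad}^\sigma_{c_my^m}$. We obtain a unique decomposition
$$D=\operatorname{ad}^\sigma_t+\theta,\qquad t=\sum_{m\notin\Lambda_\chi}c_my^m,\qquad\theta=\sum_{m\in\Lambda_\chi}y^m\theta_{f_m}.$$

**Step 2: the indices in $\mathrm{fr}$.** For $j\in\mathrm{fr}$, the algebra $B_j=T_j^+$ is spanned by monomials, so each $D^{(m)}$ preserves it. Test this on the generators $y_j$ and $y_i^{\pm1}$ $(i\ne j)$. A nonzero $D^{(m)}$ preserves $T_j^+$ if and only if
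$$m_j\ge0,\qquad\text{or}\qquad m_j=-1\text{ and }f_m(e_i)=0\text{ for all }i\neq j.\tag{3}$$

**Step 3: $t\in B_k$ for $k\in\mathrm{ex}$.** Put $u=y^{b^k}$. Then
$$D(u)u^{-1}=\sum_mf_m(b^k)y^m\in B_k.$$
Let $t_{[r]}$ be the component of $t$ of $y_k$-degree $r$. By (2) and (A3), for $r\ne0$ the component of $D(u)u^{-1}$ of $y_k$-degree $r$ is $(1-\xi_k^r)t_{[r]}$. Hence $t_{[r]}\in B_k$. Also $t_{[0]}\in T_k^+\subseteq B_k$.

**Step 4: $\theta\in C_\sigma$.** Let $k\in\mathrm{ex}$ and $u=y^{b^k}$. By Step 3, $\theta$ preserves $B_k$. Write $\theta(y^a)=\psi(a)y^a$, where $\psi(a)=\sum_{m\in\Lambda_\chi}f_m(a)y^m$. The map $\psi$ is additive, and takes values in $B_k$ by (2). Therefore
$$\psi(b^k)\,y_k^{-1}=\big(\theta(v_k)+\psi(e_k)v_k\big)u^{-1}\in B_k .$$

By (A3), distinct elements of $\Lambda_\chi$ remain distinct modulo $\mathbb Zb^k$. The grading in (A4) thus gives $f_m(b^k)y^my_k^{-1}\in B_k$ for each $m\in\Lambda_\chi$. Since $y^m$ is a unit of $B_k$ and $y_k^{-1}\notin B_k$, we get $f_m(b^k)=0$.

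So $f_m\in\operatorname{Hom}(Q,K)$ for all $m\in\Lambda_\chi$. If $f_m\ne0$ and $m_j<0$ for some $j\in\mathrm{fr}$, then (3) gives $m_j=-1$ and $f_m\in K^*e_j^*$. This determines $j$ and shows that $j\in J$. Hence $\theta\in C_\sigma$.

Conversely, each spanning element of $C_\sigma$ preserves $B_k$ for $k\in\mathrm{ex}$, because $B_k$ is $Q$-graded and contains $y^m$. It preserves $B_j$ for $j\in\mathrm{fr}$ by (3). By (A1), it preserves $R$.

**Step 5: surjectivity.** Now $\operatorname{ad}_t^\sigma=D-\theta$ preserves $R$. Let $t_\gamma$ $(\gamma\in Q)$ be a homogeneous component of $t$. By gradedness, $\operatorname{ad}^\sigma_{t_\gamma}$ preserves $R$, and $t_\gamma\in B_k$ for all $k\in\mathrm{ex}$.

Suppose $t_\gamma\notin R$. Then $t_\gamma$ involves a monomial $y^m$ with $m_j<0$ for some $j\in\mathrm{fr}$. For any such pair $(m,j)$, condition (3) and the nontriviality of $\rho_m$ give
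$$m_j=-1,\qquad\rho_m(e_i)=1\ \ (i\ne j),\qquad\rho_m(e_j)\ne1 .$$
It follows that
$$\chi(\gamma)=\rho_m(m)=\rho_m(e_j)^{-1}\ne1.$$
For $i\in\mathrm{fr}$, the value $\rho_m(e_i)$ depends only on $\gamma$. Hence $j$ is determined by $\gamma$.

Thus $y_jt_\gamma$ lies in every $B_i$, and so in $R$. Therefore $t_\gamma+R\in W_j^\sigma$, which proves surjectivity.

**Step 6: injectivity.** Choose the representatives $t_j\in y_j^{-1}R$ to be supported in degrees $\gamma$ with $\chi(\gamma)\ne1$. Put $t=\sum_jt_j$, and suppose $\theta+\operatorname{ad}^\sigma_t=\operatorname{ad}^\sigma_r$ with $r\in R$.

By uniqueness in Step 1, $\theta=0$ and $t-r$ is supported on $\Lambda_\chi$. By (2), $t$ is then the sum of the components $r_\gamma$ with $\chi(\gamma)\ne1$. So $t\in R$.

Now $t_j\in B_i$ for all $i\ne j$, and $t_j=t-\sum_{i\ne j}t_i\in B_j$. By (A1), $t_j\in R$. ∎

## 3. Every QNA is admissible

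Let $R$ be a QNA. A *prime element* is a nonzero normal element generating a completely prime ideal. We use the following results of Goodearl and Yakimov [GY1, Theorems 4.3 and 4.6], also recalled in [GY3, §2.2].

**(G1)** There is a partition of $[1,N]$ with the following properties. Let $p(l)$ and $s(l)$ be the predecessor and successor of $l$ in its class, equal to $-\infty$ and $+\infty$ respectively when they do not exist. Then $p(l)=-\infty$ if and only if $l\in P$. There are $\mathcal H$-eigenvectors
$$y_l=x_l\quad(l\in P),\qquad y_l=y_{p(l)}x_l-c_l\quad(l\notin P),\qquad c_l\in R_{l-1},$$
such that the $y_j$ with $j\le l<s(j)$ are, up to scalars, the homogeneous prime elements of $R_l$.

**(G2)** The $y_i^{\pm1}$ generate a quantum torus $T$ of rank $N$, with $R\subseteq T\subseteq\operatorname{Fract}R$. Put $\varepsilon_l=e_l-e_{p(l)}$, where $e_{-\infty}=0$. Then $\Omega(\varepsilon_l,\varepsilon_j)=\lambda_{lj}$ for $l>j$.

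Let $L_l$ be the span of $e_1,\dots,e_l$, equivalently of $\varepsilon_1,\dots,\varepsilon_l$. Let $\operatorname{wt}(a)$ be the $\mathcal H$-weight of $y^a$. Then $\operatorname{wt}(\varepsilon_l)$ is the weight of $x_l$.

By (G2), $\Omega(\varepsilon_l,a)=\operatorname{wt}(a)(h_l)$ for $a\in L_{l-1}$. Applying this to $a-a_l\varepsilon_l$ gives
$$\Omega(\varepsilon_l,a)=q_l^{-a_l}\qquad\text{if }a\in L_l\text{ and }\operatorname{wt}(a)=0.\tag{4}$$

**Proposition 3.1.** *The algebra $R$ is admissible, with $\mathrm{ex}=\{k:s(k)<\infty\}$, $\mathrm{fr}=\{j:s(j)=\infty\}$ and $\mathrm{inv}=\emptyset$. Moreover:*

*(a) $b^k\in e_{s(k)}+L_{s(k)-1}$, and $b^k$ generates the group*
$$M_k=\{m\in L:\ \operatorname{wt}(m)=0,\ \Omega(m,e_j)=1\text{ for all }j\ne k\}.$$

*(b) The group $Q$ is free on the classes of the $e_j$ with $j\in P$. Each $x_l$ is $Q$-homogeneous of degree $[\varepsilon_l]$.*

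*Proof.* **Step 1: (A1).** This follows from [LLO1, Theorem 3.6]. We recall the argument, which works over any field.

For $I\subseteq[1,N]$, the nonzero scalar multiples of monomials in the $y_i$ $(i\in I)$ form an Ore set of $R$. This follows by induction along the tower: a $\sigma_l$-stable Ore set of $R_{l-1}$ remains Ore in $R_l$, and $y_l$ is normal in $R_l$. Hence $t\in B_i$ if and only if $y^gt\in R$ for some $g\ge0$ with $g_i=0$.

*Claim: if $i<j$ and $y_it,\,y_jt\in R$, then $t\in R$.*

Put $w=y_jt$, so that $y_iw\in y_jR$. Expand $w$ in the left $R_j$-basis of $R$ given by the ordered monomials in $x_{j+1},\dots,x_N$. The ideal $y_jR_j$ of $R_j$ is completely prime. It does not contain $y_i$, by comparison of $x_j$-degrees. So all coefficients of $w$ lie in $y_jR_j$, which proves the claim.

Suppose now that $t\in\bigcap_iB_i$ but $t\notin R$. Multiplying on the left by suitable $y_i$, one at a time, we may assume that $t\notin R$ and $y_kt\in R$ for some $k$. Since $t\in B_k$, further multiplication by suitable $y_j$ with $j\ne k$ lets us assume also that $y_jt\in R$ for some $j\neq k$, still with $t\notin R$. This contradicts the claim.

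So (A1) holds. Since $y_k$ is not a unit of $R$, it follows that $y_k^{-1}\notin B_k$.

**Step 2: (A2).** For $l\notin P$ we have $x_l=y_{p(l)}^{-1}(y_l+c_l)$, with $p(l)\in\mathrm{ex}$. By induction on $l$, we get $R\subseteq T_j^+$ for every $j\in\mathrm{fr}$. Hence $B_j=T_j^+$.

**Step 3: construction of $b^k$.** Fix $k\in\mathrm{ex}$ and put $l=s(k)$. Write
$$x_l=\bar x+d,\qquad\bar x=y_k^{-1}y_l,\qquad d=y_k^{-1}c_l .$$
Every monomial of $d$ has exponent in $L_{l-1}$ and has the weight of $x_l$. By (G2), $\bar xr=\sigma_l(r)\bar x$ for $r\in R_{l-1}$. Hence
$$\delta_l(r)=dr-\sigma_l(r)d\qquad(r\in R_{l-1}).\tag{5}$$

Since $\delta_l\neq0$, we have $d\ne0$. If $d$ belonged to $R_{l-1}$, then $\sigma_l(d)=q_ld$ would give
$$\delta_l^{\,\nu}(d)=\prod_{i=1}^{\nu}(1-q_l^i)\;d^{\,\nu+1}\ne0\qquad\text{for all }\nu\geq 1,\tag{6}$$
contrary to local nilpotence. So $d\notin R_{l-1}$.

Apply Steps 1 and 2 to the QNA $R_{l-1}$, in which $k$ has no successor. They give
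$$R_{l-1}\subseteq T_k^+,\qquad y_k^{-1}R_{l-1}\cap T_k^+=R_{l-1}.\tag{7}$$
Thus $d$ involves a monomial $y^a$ with $a_k<0$, and necessarily $a_k=-1$. Call such a monomial *polar*. Choose one and put
$$b=b^k=\varepsilon_l-a .$$
Then $b\in e_l+L_{l-1}$, $b_k=0$ and $\operatorname{wt}(b)=0$. We compute $\Omega(b,e_j)$ for every $j$.

- Let $j<l$ and $j\ne k$. Since $\delta_l(y_j)\in T_k^+$, the monomial $y^{a+e_j}$ cannot occur in it. By (5), $y^ay_j=\sigma_l(y_j)y^a$. This says $\Omega(a,e_j)=\Omega(\varepsilon_l,e_j)$, so $\Omega(b,e_j)=1$.
- The vector $b-e_l$ is a combination of the $e_j$ just treated. Hence $\Omega(b,e_l)=\Omega(b,b)=1$.
- By (4), $\Omega(b,e_l-e_k)=q_l$. Hence $\Omega(b,e_k)=q_l^{-1}$.
- Let $j>l$. By (4), $\Omega(b,\varepsilon_j)=1$. Since $e_j=\varepsilon_j+e_{p(j)}$ and $p(j)\ne k$, induction on $j$ gives $\Omega(b,e_j)=1$.

So (A3) holds with $\xi_k=q_l^{-1}$, and $b\in M_k$.

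**Step 4: (a) and (A4).** Let $0\ne m\in M_k$. Since $b_k=0$, we have $\xi_k^{m_k}=\Omega(b,m)=1$. So $m_k=0$.

Let $j$ be the largest index with $m_j\ne0$. By (4), $\Omega(\varepsilon_j,m)\ne1$, so $\varepsilon_j$ involves $e_k$. As $j\ne k$, this forces $j=l$.

Thus every nonzero element of $M_k$ has nonzero $l$-th coordinate. It follows that $m-m_lb=0$, which proves (a).

The algebra $B_k$ is stable under $\mathcal H$ and under conjugation by each $y_j$ with $j\ne k$. These operators are diagonal in the monomial basis of $T$. Their joint eigenspaces are exactly the components of the $L/M_k$-grading. So $B_k$ is $L/\mathbb Zb$-graded.

Every polar monomial of $d$ yields an element of $M_k$ with $l$-th coordinate 1. By (a), $y^a$ is therefore the only polar monomial. Let $c\neq0$ be its coefficient. Then $x_l-(\bar x+cy^a)\in T_k^+$, so $\bar x+cy^a\in B_k$. Right multiplication by the unit $y^{-a-e_k}$ of $B_k$ gives a nonzero multiple of an element $v_k$ as in (A4). This proves admissibility.

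**Step 5: (b).** By (a), the $b^k$ together with the $e_j$ $(j\in P)$ form a unitriangular basis of $L$. This gives the assertion about $Q$.

We prove that $x_l$ is homogeneous by induction on $l$. For $l\in P$ this is clear. Otherwise use the notation of Step 3. By induction, $R_{l-1}$ is a $Q$-graded subalgebra.

The polar monomial of $d$ has degree $[\varepsilon_l]$. So every component $d_\gamma$ with $\gamma\ne[\varepsilon_l]$ lies in $R_{l-1}$, by (7).

Suppose that one of these components is nonzero. Choose a total order on the group $Q$. After reversing it if necessary, the top component $r=d_\gamma$ of $d$ has $\gamma\ne[\varepsilon_l]$. By (5), the component of $\delta_l^{\,\nu}(r)$ of degree $(\nu+1)\gamma$ is
$$\prod_{i=1}^\nu(1-q_l^i)\,r^{\nu+1}\ne0.$$
This contradicts local nilpotence. So $d$ and $x_l$ are homogeneous of degree $[\varepsilon_l]$. ∎

Part (b) and the first part of the next lemma recover the maximal torus of [GY1, §5].

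**Lemma 3.2.** *The diagonal derivations of $R$ are the $\theta_\varphi$ with $\varphi\in\operatorname{Hom}(Q,K)$. The diagonal automorphisms are the $\sigma_\chi$. The set $J$ is the set of detached indices, and $D_j=\theta_{e_j^*}$ for $j\in J$.*

*Proof.* The defining relations of $R$ are
$$x_lx_i-\lambda_{li}x_ix_l=\delta_l(x_i)\qquad(i<l).\tag{8}$$
If $\delta_l\ne0$, they determine the eigenvalue on $x_l$ of a diagonal derivation or automorphism from its eigenvalues on $x_1,\dots,x_{l-1}$. Such a map is therefore determined by its eigenvalues on the $x_j$ with $j\in P$. By Proposition 3.1(b), the $\theta_\varphi$ and $\sigma_\chi$ are diagonal and realize all choices of these eigenvalues. This proves the first two assertions. In particular, the $D_j$ correspond to the basis of $\operatorname{Hom}(Q,K)$ dual to $(e_j)_{j\in P}$.

Let $j\in J$. If $p(j)$ were finite, then $e_j^*(b^{p(j)})=1$. So $j\in P$ and $y_j=x_j$. Conjugation by $y_j$ acts on the $Q$-degree $[\varepsilon_l]$ by the scalar $\Omega(\varepsilon_j,\varepsilon_l)$. Hence $\delta_l(x_j)=0$ for $l>j$.

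Since $\{j\}$ is a class of the partition, $\theta_{e_j^*}$ fixes $x_j$ and kills the other $x_i$. So it equals $D_j$. By (8), it kills every $\delta_l(x_i)$. It also multiplies each PBW monomial by its $x_j$-exponent. Thus $j$ is detached.

Conversely, let $j$ be detached, so that $x_j=y_j$. Suppose $l=s(j)$ is finite. Then $x_l$ involves both $y^{\varepsilon_l}$ and $y^{\varepsilon_l-b^j}$. By (A3), conjugation by $y_j$ has different eigenvalues on these monomials. This contradicts $\delta_l(x_j)=0$. So $j\in\mathrm{fr}$.

The assignment $x_j\mapsto x_j$, $x_i\mapsto0$ $(i\ne j)$ respects (8). It therefore defines a diagonal derivation $\theta_\varphi$ with $\varphi\in\operatorname{Hom}(Q,K)$. The maps $\varphi$ and $e_j^*$ agree on every $\varepsilon_i$, so they are equal. Hence $j\in J$. ∎

## 4. Proofs of Theorems A and B

By Lemma 3.2, $\sigma=\sigma_\chi$ for some $\chi$. The space $Z^\sigma\cap T$ is spanned by the $y^m$ with $m\in\Lambda_\chi$, and it contains every $Z_j^\sigma$.

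By (2), (A1) and (A2), an element of $Z^\sigma\cap T$ lies in $R$ exactly when all its exponents satisfy $m\ge0$. For detached $j$, it lies in $Rx_j^{-1}$ exactly when all its exponents satisfy $m+e_j\ge0$. Lemma 3.2 now gives
$$C_\sigma=\bigoplus_{j\in P}Z_j^\sigma D_j .$$
Theorem B follows from Theorem 2.2 and Proposition 3.1. For $\sigma=\mathrm{id}$, all the $W_j^\sigma$ vanish by definition, and we obtain Theorem A. ∎

**Recovering [LLO1].** The hypothesis there provides a basis $z_1,\dots,z_\ell\geq0$ of $\Lambda$ and pivot indices $c_1,\dots,c_\ell$ with two properties. First, the coefficient of $z_i$ in any $m\in\Lambda$ is $m_{c_i}$. Second, if $y_{c_i}$ is not central, some index other than $c_i$ lies in the support of $z_i$ and of no other basis vector.

Suppose that $j$ is detached, $x_j$ is not central, and $m_j$ is the only negative coordinate of some $m\in\Lambda$. The first property forces $j=c_i$ for some $i$. The second then produces another negative coordinate, a contradiction. So (1) holds under the hypotheses of [LLO1].

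**Examples.**

1. *Quantum matrices.* Consider generic $r\times s$ quantum matrices with $r,s\ge2$. Every generator occurs in a relation $da=ad-(q-q^{-1})bc$, so none is detached. Hence $\mathrm{HH}^1$ is free of rank $r+s-1$ over the centre, in every characteristic.

2. *Failure of projectivity.* Let $R=K[x_1,x_2,x_3][x_4;\sigma_4]$ with $\sigma_4=\operatorname{diag}(q,q,q^{-1})$ and $q$ not a root of unity. Then $Z(R)=K[x_1x_3,x_2x_3]$, and $Z_1$ is isomorphic to the maximal ideal $(x_1x_3,x_2x_3)$. So $\mathrm{HH}^1(R)$ is not projective over $Z(R)$.

3. *Dependence on the characteristic.* Let $x_1$ be central and $x_3x_2=qx_2x_3+x_1^p$, with $p$ prime. The index 1 is detached exactly when $\operatorname{char}K=p$. In that case $x_1^{-1}D_1$ is an additional derivation.

## 5. Proof of Theorem C

Let $\operatorname{char}K=0$. A *Poisson nilpotent algebra* is a Poisson algebra $R=K[x_1,\dots,x_N]$ with a rational Poisson action of a torus $\mathcal H$, such that the $x_l$ are eigenvectors and
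$$\{x_l,r\}=\sigma_l(r)x_l+\delta_l(r)\qquad(r\in R_{l-1}).$$
Here $\delta_l$ is a locally nilpotent derivation of $R_{l-1}$. The map $\sigma_l$ is the action of an element $h_l\in\operatorname{Lie}\mathcal H$ with $h_l\cdot x_l=q_lx_l$ and $q_l\ne0$. Define $\lambda_{lj}$, $P$ and detached indices as before.

By [GY5, Theorem 5.5 and Proposition 5.8], (G1) holds with Poisson-prime elements. Also (G2) holds, with $T$ a Laurent polynomial ring and
$$\{y^a,y^b\}=\omega(a,b)y^{a+b},\qquad\omega(\varepsilon_l,\varepsilon_j)=\lambda_{lj}\quad(l>j),$$
for an alternating biadditive form $\omega:L\times L\to K$. Let $\Lambda$ be its radical.

**The structure of $R$.** In §3, write $\omega$ additively in place of $\Omega$. Replace conjugation by $y_j$ with the operator $y_j^{-1}\{y_j,\cdot\}$. This operator multiplies $y^m$ by $\omega(e_j,m)$, and preserves $B_k$ for $k\ne j$.

Steps 1 and 2 of Proposition 3.1 are unchanged. Formulas (4), (5), (6) and (8) become, respectively,
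$$\omega(\varepsilon_l,a)=-q_la_l,\qquad\delta_l(r)=\{d,r\}-\sigma_l(r)d,$$
$$\delta_l^{\,\nu}(d)=\nu!\,(-q_l)^\nu d^{\,\nu+1},\qquad\{x_l,x_i\}-\lambda_{li}x_ix_l=\delta_l(x_i).$$
The fact that $q_l^i\ne1$ for $i\ne0$ is replaced by $iq_l\ne0$ for $i\neq0$.

With these substitutions, Steps 3–5 and the statements on derivations in Lemma 3.2 have the same proofs. They give (A1), (A2), (A4), and the following form of (A3):
$$\omega(b^k,a)=-q_{s(k)}a_k .\tag{9}$$

**The derivations.** A Poisson derivation $D$ of $R$ extends to $T$ and preserves each $B_i$. Write $D(y^a)=\sum_mf_m(a)y^{m+a}$, with each $f_m$ additive. Compatibility with the bracket reads
$$f_m(a)\,\omega(m,b)=f_m(b)\,\omega(m,a).$$
So $f_m=c_m\omega(m,\cdot)$ for $m\notin\Lambda$. This gives the known unique decomposition (see [LLO2, §4])
$$D=\{t,\cdot\}+\theta,\qquad t=\sum_{m\notin\Lambda}c_my^m,\qquad\theta=\sum_{m\in\Lambda}y^m\theta_{f_m}.$$

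Let $k\in\mathrm{ex}$. By (9), $m_k=0$ for all $m\in\Lambda$. For $r\neq0$, the component of $y^{-b^k}D(y^{b^k})\in B_k$ of $y_k$-degree $r$ is therefore $rq_{s(k)}t_{[r]}$. Hence $t\in B_k$.

Let $j\in\mathrm{fr}$, and suppose $c_m\ne0$ with $m_j<0$. Since $D(y_i)\in T_j^+$, we get $\omega(m,e_i)=0$ for all $i\ne j$. Then $0=\omega(m,m)=m_j\,\omega(m,e_j)$. So $m\in\Lambda$, a contradiction. Thus $t\in B_j$, and (A1) gives $t\in R$.

Finally, Steps 2 and 4 of Theorem 2.2 apply to $\theta$ unchanged, with (9) in place of (A3). They show that a derivation of this form preserves $R$ if and only if it lies in $C_{\mathrm{id}}$. As in §4, $C_{\mathrm{id}}=\bigoplus_{j\in P}Z_jD_j$. ∎

## 6. Applications

### 6.1. Quantum Schubert cells

Let $\mathfrak g$ be finite-dimensional and simple, with $q\in K^*$ not a root of unity. Alternatively, let $\mathfrak g$ be a symmetrizable Kac–Moody algebra and $K=\mathbb Q(q)$.

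Let $w=s_{i_1}\cdots s_{i_N}$ be a reduced word and $S$ its set of letters. Put $w_t=s_{i_1}\cdots s_{i_t}$ and $\beta_t=w_{t-1}\alpha_{i_t}$.

The quantum Schubert cell algebra $U_q[w]$ is a QNA with the following data [GY2, Chapters 9–10; GY4, §7]. Up to sign conventions, $x_t$ has weight $\beta_t$ and $\lambda_{lj}=q^{-(\beta_l,\beta_j)}$. The classes in (G1) are the level sets of $t\mapsto i_t$.

For $i\in S$, let $\Delta_i=y_j$, where $j$ is the last position of the letter $i$. For $\nu=\sum_{i\in S}\nu_i\varpi_i$ with $\nu_i\in\mathbb Z$, put $\Delta^\nu=\prod_i\Delta_i^{\nu_i}$. Let $\Lambda_w$ be the set of such $\nu$ satisfying $(\nu+w\nu,\alpha_i)=0$ for all $i\in S$. Let $\partial_i$ multiply a weight vector by the coefficient of $\alpha_i$ in its weight.

**Corollary 6.1.** *A position $j$ is detached if and only if the letter $i_j$ occurs only once and $\langle\alpha_{i_j}^\vee,\alpha_i\rangle=0$ in $K$ for every letter $i$ occurring on both sides of position $j$. A $K$-basis of $\mathrm{HH}^1(U_q[w])$ is given by the classes of:*

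- *$\Delta^\nu\partial_i$, for $i\in S$ and dominant $\nu\in\Lambda_w$;*
- *$\Delta^\nu D_j$, for detached $j$ and $\nu\in\Lambda_w$ with $\nu_{i_j}=-1$ and all other $\nu_i\ge0$.*

*Proof.* For $a=\sum_ta'_t\varepsilon_t$, put $\mu_t=\sum_{r\le t}a'_r\beta_r$. By (G2),
$$\Omega(\varepsilon_t,a)=q^{(\beta_t,\ \mu_N-\mu_t-\mu_{t-1})}.$$
For every weight $\nu$ we have
$$w_t\nu=w_{t-1}\nu-\langle\alpha_{i_t}^\vee,\nu\rangle\beta_t,\qquad(\beta_t,\,w_t\nu+w_{t-1}\nu)=0 .$$

Let $k\in\mathrm{ex}$, $l=s(k)$ and $i=i_k$. Take
$$a=\varepsilon_k+\varepsilon_l+\sum_{k<t<l}\langle\alpha_{i_t}^\vee,\alpha_i\rangle\,\varepsilon_t .$$
Then $\mu_t=-w_t\alpha_i$ for $k\le t<l$, and $\mu_t=0$ otherwise. Hence $\operatorname{wt}(a)=0$, $\Omega(\varepsilon_t,a)=1$ for $t\ne k,l$, and $\Omega(\varepsilon_k+\varepsilon_l,a)=1$.

For $j\neq k$, the sum $e_j=\varepsilon_j+\varepsilon_{p(j)}+\cdots$ contains both or neither of $\varepsilon_k$ and $\varepsilon_l$. So $a\in M_k$, and $a=b^k$ by Proposition 3.1(a).

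If $i_j$ occurs only once, it follows that $b^k_j=\langle\alpha_{i_j}^\vee,\alpha_{i_k}\rangle$ when $k<j<s(k)$, and $b_j^k=0$ otherwise. Lemma 3.2 gives the first assertion.

The exponent of $\Delta^\nu$ is $a=\sum_t\nu_{i_t}\varepsilon_t$. For this vector, $\mu_t=\nu-w_t\nu$, so $\Omega(\varepsilon_t,a)=q^{-(\beta_t,\,\nu+w\nu)}$. The $\beta_t$ span $\bigoplus_{i\in S}\mathbb Z\alpha_i$. Together with (2), this identifies $\Lambda$ with $\Lambda_w$.

Finally, $\operatorname{wt}$ maps $Q$ onto $\bigoplus_{i\in S}\mathbb Z\alpha_i$. Both groups are free of rank $|S|$, so this is an isomorphism. The $\partial_i$ therefore form a basis of the diagonal derivations. Now apply Theorem A. ∎

### 6.2. Central quotients

Let $R$ be any QNA and put $R^\circ=R[y_j^{-1}:j\in\mathrm{fr}]$. By (2), $Z(R^\circ)=Z(T)$. By (A3), $\Lambda$ embeds in $Q$.

**Corollary 6.2.** *Let $\mathfrak m$ be a maximal ideal of $Z(R^\circ)$ with residue field $K$, and let $A=R^\circ/\mathfrak mR^\circ$. Then $\mathrm{HH}^1(A)\cong\operatorname{Hom}(Q/\Lambda,K)$.*

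*Proof.* By (A1) and (A2), $R^\circ=\bigcap_{k\in\mathrm{ex}}B_k$. So $R^\circ$ is admissible, with the indices of $\mathrm{fr}$ moved to $\mathrm{inv}$.

For $m\in\Lambda$, let $z^m$ be the scalar multiple of $y^m$ congruent to 1 modulo $\mathfrak m$. The elements $z^m-1$ span $\mathfrak m$, and multiplication by $z^m$ maps $R^\circ_\gamma$ bijectively onto $R^\circ_{\gamma+m}$. Hence $A$ is $Q/\Lambda$-graded, and each projection $R^\circ_\gamma\to A_{\gamma+\Lambda}$ is bijective.

Since $A$ is finitely generated, its derivations are finite sums of homogeneous ones. Through the bijections above, each homogeneous derivation lifts to a homogeneous derivation of $R^\circ$ that kills the centre. By Theorem 2.2, the lift has the form $\operatorname{ad}_t+\sum_mz^m\theta_{\varphi_m}$, with $t\in R^\circ$ and $\varphi_m\in\operatorname{Hom}(Q/\Lambda,K)$. So every derivation of $A$ is the sum of an inner derivation and some $\theta_\varphi$ with $\varphi\in\operatorname{Hom}(Q/\Lambda,K)$.

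If $\theta_\varphi$ is inner on $A$, it is induced by an element of degree 0. Lifting that element to $R^\circ_0$ shows that $\theta_\varphi$ is inner on $R^\circ$. Hence $\varphi=0$. ∎

Suppose that $\operatorname{char}K=0$ and that all $y_j$ $(j\in\mathrm{fr})$ are central. Then $Q/\Lambda$ is finite. So for all nonzero scalars $\zeta_j$, every derivation of $R/(y_j-\zeta_j:j\in\mathrm{fr})$ is inner. This applies to $U_q^+(\mathfrak g)$ whenever $w_0=-1$. Types $G_2$ and $B_2$ were treated in [LO1, LO2].

### 6.3. Quantum upper cluster algebras

**Corollary 6.3.** *Let $U$ be a quantum upper cluster algebra over $\mathbb Q(q^{1/2})$ in the sense of [BZ], with its $f$ frozen variables inverted. Then $\mathrm{HH}^1(U)$ is a free $Z(U)$-module of rank $f$.*

*Proof.* Fix a seed with variables $y_i$, quantum torus $T$, and exchange matrix with columns $b^k$ $(k\in\mathrm{ex})$. Compatibility of the seed gives (A3).

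The mutated variable $y_k'$ is a combination, with nonzero coefficients, of $y^{-e_k+[b^k]_+}$ and $y^{-e_k+[-b^k]_+}$. By [BZ, §5], $U$ contains the $y_k'$ and is the intersection of the subalgebras generated by $T_k^+$ and $y_k'$, for $k\in\mathrm{ex}$. These subalgebras are therefore the $B_k$, and they are $L/\mathbb Zb^k$-graded.

The part of $B_k$ of $y_k$-degree $-1$ is $y_k'\cdot\operatorname{span}\{y^a:a_k=0\}$. It contains an element $v_k$. It does not contain $y_k^{-1}$, since a binomial is not a unit of $T$.

So $U$ is admissible with $\mathrm{fr}=\emptyset$, and Theorem 2.2 gives $\mathrm{HH}^1(U)\cong Z(U)\otimes\operatorname{Hom}(Q,K)$. By (A3), the $b^k$ are linearly independent. Hence $\operatorname{Hom}(Q,K)$ has dimension $f$. ∎
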